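\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{df}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Mb}{\mathcal{M}_\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A second moment proof of the macroscopic limits\\ of determinantal random balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Breton, Clarenne and Gobard proved that random balls with determinantal centers and heavy-tailed radii have, under zooming-out, the same Gaussian, Poissonian and stable limits as random balls with Poisson centers.
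We give a short, self-contained proof of this result.
After conditioning on the centers, it reduces to one variance bound and to dominated convergence, with no Fredholm determinant and no operator theory.
The proof also covers signed test measures with unbounded support, and all centers with non-positive pair covariance.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Place a ball $B(X_j,R_j)$ of random radius around each point $X_j$ of a point process in $\real^d$.
The number of balls covering a site is then a random field, and its integral against a finite measure $\mu$ is
$$
M(\mu)=\sum_j \mu\big(B(X_j,R_j)\big).
$$
This quantity describes, for example, the load of a communication network when $d=1$, or the coverage provided by a set of antennas when $d=2$.
To observe the model from far away, one multiplies the radii by a small factor $\rho$ and the density of the centers by a large factor $\lambda(\rho)$, and one asks how $M(\mu)$ fluctuates as $\rho\to0$.

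\medskip
For Poisson centers and radii with tail index $\beta\in\,]d,2d[$, the answer is due to Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS}; see \cite{MRRS} for earlier results on the line and \cite{BEK,BD} for extensions.
The limit is Gaussian, Poissonian or stable, depending on whether $\lambda(\rho)\rho^\beta$ tends to infinity, to a positive constant or to zero.
Breton, Clarenne and Gobard \cite{BCG} obtained the same three limits when the centers form a determinantal point process (Dpp).
They show that the pairs $(X_j,R_j)$ form a Dpp whose operator is locally trace-class, truncate the radii, and expand a Fredholm determinant into a series of traces.
The first trace is handled by \cite{KLNS} and the others by Hilbert--Schmidt estimates, after which two limits are interchanged to remove the truncation.
Clarenne \cite{Cla} added weights and simplified this proof: he avoids the truncation by extending the trace expansion to functions with unbounded support.
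Aburayama and Miyoshi \cite{AM} use the same expansion for related shot-noise fields.
We are not aware of an earlier proof of the result of \cite{BCG} that does without it.

\medskip
The proof given here uses a single property of a Dpp, namely that its pair intensity is at most the product of its one-point intensities.
Given the centers, $M(\mu)$ is a sum of independent variables, so its conditional characteristic function is a product $\prod_j(1+h(X_j))$.
We replace this product by $\exp\sum_jh(X_j)$, and then the sum by its mean.
What remains is exactly the characteristic function of the Poisson model, and both errors are controlled by the $L^2$ norm of $h$.
This is Lemma~\ref{lemme:comparison}.
It takes the place of the operator theory, the trace estimates and the truncation.
We also compute the three limits directly, so that no limit theorem for the Poisson model is assumed.

\medskip
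Several ingredients come from earlier work.
Conditioning on the points and replacing a product by an exponential is the classical route to limit theorems for thinned and compound point processes, see Kallenberg \cite{Kal}, and our lemma is a quantitative form of that argument.
The analogy with thinning is mentioned in the introduction of \cite{BCG}, but is not used in the proofs there.
The conditional product also appears in \cite{AM}, where its mean is evaluated as a Fredholm determinant.
Our error parameter $\lambda(\rho)\rho^q/n(\rho)^2$ is the one that bounds the second trace in \cite{BCG}.
The final dominated convergence arguments follow \cite{KLNS}, except that in the stable regime the continuity of translations in $L^1$ replaces the Hardy--Littlewood maximal inequality.

\medskip
Section~\ref{sec:model} sets up the model.
Section~\ref{sec:asymptotics} contains the comparison lemma and the three limit theorems (Theorems~\ref{theo:large}, \ref{theo:inter} and \ref{theo:small}), which include those of \cite[Sections~2.1--2.3]{BCG}.
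The remaining sections are not needed for the proof: Section~\ref{sec:examples} gives examples, and Section~\ref{sec:comments} treats non-determinantal and non-stationary centers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Determinantal random balls model}
\label{sec:model}

The first two joint intensities $J_1,J_2$ of a simple point process $\phi=\{X_j\}$ on $\real^d$ are defined by
$$
\ee\sum_ju(X_j)=\int u(x)J_1(x)\,dx,
\qquad
\ee\sum_{j\ne l}v(X_j,X_l)=\iint v(x,y)J_2(x,y)\,dxdy
$$
for all measurable $u,v\ge0$.
For a Dpp with a Hermitian (for instance real symmetric) kernel $K$, we have by definition $J_1(x)=K(x,x)$ and $J_2(x,y)=J_1(x)J_1(y)-|K(x,y)|^2$, see \cite{HKPV}.
Hence, for every bounded $u\ge0$ with $\int uJ_1<+\infty$,
\begin{equation}
\label{eq:var}
\Var\Big(\sum_ju(X_j)\Big)
=\int u^2J_1+\iint u(x)u(y)\big(J_2(x,y)-J_1(x)J_1(y)\big)\,dxdy
\le\int u^2J_1 .
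\end{equation}
We shall need nothing else about Dpps.

\medskip
For $\rho\in\,]0,1]$, the centers are the points $X_j$ of a Dpp $\phi_\rho$ with a Hermitian kernel $K_\rho$ such that
\begin{equation}
\label{eq:lambda}
K_\rho(x,x)=\lambda(\rho)K(0)\quad\text{for all }x,
\qquad\lim_{\rho\to0}\lambda(\rho)=+\infty,
\end{equation}
where $K(0)$ is a positive constant, the intensity before scaling.
This covers the stationary kernels of \cite{BCG}.
The conditions stated there on the operator with kernel $K_\rho$ matter here only in that they ensure the existence of $\phi_\rho$, and the bound $\int|K_\rho(0,y)|^2dy=O(\lambda(\rho))$ is not used.

The ball centered at $X_j$ has radius $\rho R_j$.
The variables $R,R_1,R_2,\dots$ are independent, identically distributed and independent of $\phi_\rho$.
Their density $f$ satisfies, for some $\beta\in\,]d,2d[$ and $C_\beta>0$, the tail condition of \cite{BCG}, which we write as
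\begin{equation}
\label{eq:tails}
f(r)=C_\beta\,w(r)\,r^{-\beta-1},
\qquad w\text{ bounded},\qquad\lim_{r\to+\infty}w(r)=1.
\end{equation}
In particular $\ee[R^t]<+\infty$ for $0\le t\le d$.
The pairs $(X_j,\rho R_j)$ have the intensity measure
\begin{equation}
\label{eq:nu}
\lambda(\rho)K(0)\frac{f(r/\rho)}\rho\,dxdr=\lambda(\rho)\rho^\beta\,w(r/\rho)\,\nu(dx,dr),
\qquad
\nu(dx,dr):=K(0)C_\beta\,r^{-\beta-1}dxdr.
\end{equation}

Let $\mu$ be a signed measure on $\real^d$ with finite total variation $\|\mu\|$, and put $g_\mu(x,r)=\mu\big(B(x,r)\big)$.
If $v_d$ denotes the volume of the unit ball, Fubini's theorem gives
\begin{equation}
\label{eq:L1}
\int_{\real^d}|g_\mu(x,r)|\,dx\le v_d\|\mu\|\,r^d.
\end{equation}
Thus $\ee\sum_j|g_\mu(X_j,\rho R_j)|\le\lambda(\rho)K(0)v_d\|\mu\|\rho^d\,\ee[R^d]<+\infty$, and we may define
$$
M_\rho(\mu)=\sum_jg_\mu(X_j,\rho R_j),
\qquad
\widetilde M_\rho(\mu)=M_\rho(\mu)-\ee\big[M_\rho(\mu)\big].
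$$

\begin{df}
\label{def:Mbeta}
A finite signed measure $\mu$ belongs to $\Mb$ if there are $q\in\,]\beta,2d]$ and $C_\mu<+\infty$ such that
\begin{equation}
\label{eq:Mbeta}
\int_{\real^d}g_\mu(x,r)^2\,dx\le C_\mu r^q\qquad\text{for all }r>0.
\end{equation}
\end{df}

The class $\Mb^+$ of \cite{BCG}, whose elements are also positive and compactly supported, is contained in $\Mb$.
We identify a function $\varphi\in L^1\cap L^2(\real^d)$ with the measure $\varphi(x)dx$.
This space contains the class $L^2_c(\real^d)$ used in \cite{BCG} for the stable regime.

\begin{prop}
\label{prop:Mbeta}
The set $\Mb$ is a vector space, and $g_\mu\in L^2(\nu)$ for all $\mu\in\Mb$.
Every $\mu\in L^1\cap L^2(\real^d)$ satisfies \eqref{eq:Mbeta} with $q=2d$.
\end{prop}

\begin{proof}
By \eqref{eq:L1}, \eqref{eq:Mbeta} and $|g_\mu|\le\|\mu\|$, we have $\|g_\mu(\cdot,r)\|_2^2\le C\min(r^d,r^q)$.
Since $d<\beta<q$, this gives $g_\mu\in L^2(\nu)$.
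It also allows us to lower $q$ within $]\beta,2d]$, so any two elements of $\Mb$ have a common exponent, which is shared by their linear combinations.
If $\mu(dx)=\varphi(x)dx$, then $g_\mu(x,r)=\int_{B(0,r)}\varphi(x+y)\,dy$, and Minkowski's inequality gives $\|g_\mu(\cdot,r)\|_2\le v_dr^d\|\varphi\|_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Asymptotics}
\label{sec:asymptotics}

Conditions \eqref{eq:lambda} and \eqref{eq:tails} are assumed throughout this section.
All limits are taken as $\rho\to0$, and we often write $\lambda$ for $\lambda(\rho)$ and $n$ for the normalization $n(\rho)$.

\subsection*{Heuristics}

Both the centers and the radii make $M_\rho(\mu)$ fluctuate.
The part due to the centers alone is $\ee[M_\rho(\mu)\,|\,\phi_\rho]$.
There the heavy tail of the radii has been averaged out, so the balls act as if their radii were of order $\rho$, and by \eqref{eq:var} and \eqref{eq:Mbeta} the variance is at most of order $\lambda\rho^q$.
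In each regime this is negligible compared with $n^2$.
The limit is therefore produced by unusually large radii, and these are drawn independently whatever the centers are.

\subsection*{General strategy}

Let $\psi(t)=e^{it}-1-it$ for $t\in\real$.
This function is $2$-Lipschitz, it satisfies $|\psi(t)|\le\min(2|t|,t^2/2)$, and $\psi(t)\sim-t^2/2$ as $t\to0$.
The following lemma compares a sum over a marked process with the same sum over a Poisson process.

\begin{lemme}
\label{lemme:comparison}
Let $\phi=\{X_j\}$ be a point process with intensity $J_1$ satisfying the bound \eqref{eq:var}, and let the $R_j$ be independent copies of $R$, independent of $\phi$.
Let $g(x,r)$ be a real measurable function such that $m(x)=\ee|g(x,R)|$ satisfies $\int mJ_1<+\infty$.
Set $S=\sum_jg(X_j,R_j)$ and $\delta=\big(\int m^2J_1\big)^{1/2}$.
Then
$$
\bigg|\ee\big[e^{i(S-\ee S)}\big]-\exp\Big(\int\ee\big[\psi\big(g(x,R)\big)\big]J_1(x)\,dx\Big)\bigg|
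\le2\delta+\frac{\delta^2}2.
$$
\end{lemme}

\begin{proof}
Put $h(x)=\ee[e^{ig(x,R)}]-1$ and $H=\sum_jh(X_j)$.
We have $|h|\le m$, so the series $S$ and $H$ converge absolutely almost surely and are integrable.
We also have $|1+h|\le1$, so $h$, $H$ and $\ee H$ lie in the half-plane $\{\re z\le0\}$.
On this half-plane $|e^z|\le1$, and Taylor's formula gives
$$
|e^z-1-z|\le|z|^2/2,\qquad|e^z-e^{z'}|\le|z-z'|.
$$
By independence of the marks, $\ee[e^{iS}\,|\,\phi]=\prod_j\big(1+h(X_j)\big)$.
Since $|\prod_ja_j-\prod_jb_j|\le\sum_j|a_j-b_j|$ for factors of modulus at most one, we get
\begin{align*}
\big|\ee[e^{iS}\,|\,\phi]-e^{\ee H}\big|
&\le\Big|\prod_j\big(1+h(X_j)\big)-\prod_je^{h(X_j)}\Big|+\big|e^H-e^{\ee H}\big|\\
&\le\frac12\sum_j|h(X_j)|^2+|H-\ee H|.
\end{align*}
The first term has mean $\frac12\int|h|^2J_1\le\delta^2/2$.
For the second, let $u_1,\dots,u_4$ be the positive and negative parts of $\re h$ and $\im h$, so that $\sum_lu_l^2=|h|^2$.
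By \eqref{eq:var} and the Cauchy--Schwarz inequality,
$$
\ee|H-\ee H|\le\sum_{l=1}^4\Big(\int u_l^2J_1\Big)^{1/2}\le2\Big(\int|h|^2J_1\Big)^{1/2}\le2\delta.
$$
Hence $|\ee[e^{iS}]-e^{\ee H}|\le2\delta+\delta^2/2$.
To conclude, multiply by $e^{-i\ee S}$ and note that $\ee H-i\ee S=\int\ee[\psi(g(x,R))]J_1(x)\,dx$.
\end{proof}

\begin{prop}
\label{prop:reduction}
Let $\mu\in\Mb$, with exponent $q$, and suppose that $\lambda\rho^q/n^2\to0$.
Then
$$
\ee\big[e^{i\widetilde M_\rho(\mu)/n}\big]-e^{L_\rho(\mu)}\longrightarrow0,
\quad\text{where}\quad
L_\rho(\mu)=\lambda\rho^\beta\int\psi\Big(\frac{g_\mu(x,r)}n\Big)\,w(r/\rho)\,\nu(dx,dr).
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemme:comparison} to $\phi_\rho$ and $g(x,r)=g_\mu(x,\rho r)/n$; the condition $\int mJ_1<+\infty$ was checked after \eqref{eq:L1}.
By \eqref{eq:nu}, the exponent in the lemma is $L_\rho(\mu)$.
By Minkowski's inequality and \eqref{eq:Mbeta},
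$$
\delta^2\le\frac{\lambda K(0)}{n^2}\Big(\ee\,\|g_\mu(\cdot,\rho R)\|_2\Big)^2
\le K(0)\,C_\mu\big(\ee[R^{q/2}]\big)^2\,\frac{\lambda\rho^q}{n^2}.
$$
The moment is finite because $q/2\le d$, so $\delta\to0$.
\end{proof}

The field $\widetilde M_\rho$ and the three limit fields below are linear in $\mu$ and are indexed by vector spaces.
By L\'evy's continuity theorem, $\widetilde M_\rho/n$ converges to such a field $Y$ in finite-dimensional distributions (fdd) as soon as $\ee[e^{i\widetilde M_\rho(\mu)/n}]\to\ee[e^{iY(\mu)}]$ for every $\mu$.
So in each regime there are two things to check: that $\lambda\rho^q/n^2\to0$, and that $e^{L_\rho(\mu)}\to\ee[e^{iY(\mu)}]$.

\subsection{Large-balls scaling}

\begin{theo}[Gaussian limit]
\label{theo:large}
If $\lambda(\rho)\rho^\beta\to+\infty$ and $n(\rho)=(\lambda(\rho)\rho^\beta)^{1/2}$, then $\widetilde M_\rho/n(\rho)$ converges in fdd on $\Mb$ to
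$$
W(\mu)=\int_{\real^d\times\real_+}\mu\big(B(x,r)\big)\,M_2(dx,dr),
$$
where $M_2$ is the centered Gaussian random measure controlled by $\nu$.
\end{theo}

\begin{proof}
We have $\lambda\rho^q/n^2=\rho^{q-\beta}\to0$.
Since $n\to+\infty$,
$$
L_\rho(\mu)=\int n^2\psi(g_\mu/n)\,w(r/\rho)\,d\nu\longrightarrow-\frac12\int g_\mu^2\,d\nu,
$$
the integrand being dominated by $\|w\|_\infty g_\mu^2/2\in L^1(\nu)$.
The exponential of this limit is $\ee[e^{iW(\mu)}]$.
\end{proof}

\subsection{Intermediate scaling}

For $a>0$, let $D_a\mu$ be the measure $A\mapsto\mu(a^{-1}A)$.

\begin{theo}[Poissonian limit]
\label{theo:inter}
If $\lambda(\rho)\rho^\beta\to a^{d-\beta}\in\,]0,+\infty[$, then $\widetilde M_\rho$ converges in fdd on $\Mb$ to $\widetilde P\circ D_a$, where
$$
\widetilde P(\mu)=\int_{\real^d\times\real_+}\mu\big(B(x,r)\big)\,\widetilde\Pi(dx,dr)
$$
and $\widetilde\Pi$ is the compensated Poisson random measure of intensity $\nu$.
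\end{theo}

\begin{proof}
Here $n=1$ and $\lambda\rho^q=(\lambda\rho^\beta)\rho^{q-\beta}\to0$.
With the same dominating function as above,
$$
L_\rho(\mu)=\lambda\rho^\beta\int\psi(g_\mu)\,w(r/\rho)\,d\nu\longrightarrow a^{d-\beta}\int\psi(g_\mu)\,d\nu.
$$
Now $g_{D_a\mu}(x,r)=g_\mu(x/a,r/a)$, and the map $(x,r)\mapsto(x/a,r/a)$ sends $\nu$ to $a^{d-\beta}\nu$.
Hence $g_{D_a\mu}\in L^2(\nu)$, and the limit equals $\int\psi(g_{D_a\mu})\,d\nu$, whose exponential is $\ee[e^{i\widetilde P(D_a\mu)}]$.
\end{proof}

\subsection{Small-balls scaling}

Set
$$
\gamma=\frac\beta d\in\,]1,2[,\qquad
c_\gamma=\int_0^{+\infty}\frac{1-\cos u}{u^{1+\gamma}}\,du,\qquad
\sigma_\gamma=\frac{K(0)C_\beta v_d^\gamma}d\,c_\gamma.
$$

\begin{theo}[Stable limit]
\label{theo:small}
If $\lambda(\rho)\rho^\beta\to0$ and $n(\rho)=(\lambda(\rho)\rho^\beta)^{1/\gamma}$, then $\widetilde M_\rho/n(\rho)$ converges in fdd on $L^1\cap L^2(\real^d)$ to
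$$
Z(\mu)=\int_{\real^d}\varphi(x)\,M_\gamma(dx),\qquad\mu(dx)=\varphi(x)dx,
$$
where $M_\gamma$ is the $\gamma$-stable random measure with skewness $1$ and control measure $\sigma_\gamma dx$.
\end{theo}

We use the convention of \cite[Chapter~3]{ST}, that is,
$$
\ee\big[e^{iZ(\mu)}\big]=\exp\Big(-\sigma_\gamma\int_{\real^d}\chi\big(\varphi(x)\big)\,dx\Big),
\qquad
\chi(t)=|t|^\gamma\Big(1-i\sgn(t)\tan\frac{\pi\gamma}2\Big).
$$
We also need the classical integral $\int_0^{+\infty}\psi(u)u^{-1-\gamma}du=\Gamma(-\gamma)e^{-i\pi\gamma/2}$, see \cite[Lemma~14.11]{Sato}.
Its real part is $-c_\gamma$, so by scaling and conjugation
\begin{equation}
\label{eq:stable}
\int_0^{+\infty}\psi(tu)\,\frac{du}{u^{1+\gamma}}=-c_\gamma\,\chi(t),\qquad t\in\real.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:small}]
Let $\varepsilon=\lambda^{1/\beta}\rho$, so that $\varepsilon^\beta=\lambda\rho^\beta\to0$ and $n=\varepsilon^d$.
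By Proposition~\ref{prop:Mbeta} we may take $q=2d$, and then $\lambda\rho^q/n^2=\lambda^{1-2d/\beta}\to0$.
Put
$$
G_{\varepsilon,s}(x)=\frac{g_\mu(x,\varepsilon s)}n=\int_{B(0,s)}\varphi(x+\varepsilon y)\,dy.
$$
The substitution $r=\varepsilon s$ gives
\begin{equation}
\label{eq:Lsmall}
L_\rho(\mu)=K(0)C_\beta\int_0^{+\infty}\Big(\int_{\real^d}\psi\big(G_{\varepsilon,s}(x)\big)\,dx\Big)\,w\big(\lambda^{1/\beta}s\big)\,\frac{ds}{s^{\beta+1}}.
\end{equation}
Fix $s>0$.
Then $w(\lambda^{1/\beta}s)\to1$.
Moreover, since $\psi$ is $2$-Lipschitz and translations are continuous in $L^1$,
\begin{equation}
\label{eq:translation}
\big\|\psi(G_{\varepsilon,s})-\psi(v_ds^d\varphi)\big\|_1
\le2\int_{B(0,s)}\|\varphi(\cdot+\varepsilon y)-\varphi\|_1\,dy\longrightarrow0.
\end{equation}
By Minkowski's inequality, $\|G_{\varepsilon,s}\|_p\le v_ds^d\|\varphi\|_p$ for $p=1,2$.
Therefore
$$
\|\psi(G_{\varepsilon,s})\|_1\le\min\Big(2v_d\|\varphi\|_1\,s^d,\ \tfrac12v_d^2\|\varphi\|_2^2\,s^{2d}\Big),
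$$
which is integrable against $s^{-\beta-1}ds$ because $d<\beta<2d$.
Dominated convergence in \eqref{eq:Lsmall}, followed by Fubini's theorem, the substitution $u=v_ds^d$ and \eqref{eq:stable}, yields
\[
L_\rho(\mu)\longrightarrow
\frac{K(0)C_\beta v_d^\gamma}d\int_{\real^d}\int_0^{+\infty}\psi\big(u\varphi(x)\big)\,\frac{du}{u^{1+\gamma}}\,dx
=-\sigma_\gamma\int_{\real^d}\chi\big(\varphi(x)\big)\,dx.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}
\label{sec:examples}

Let $\phi$ be a Dpp whose Hermitian kernel $K$ has a constant positive diagonal, and let $\lambda=\lambda(\rho)\to+\infty$.
The contracted process $\phi_\rho=\lambda^{-1/d}\phi$ has kernel $\lambda K(\lambda^{1/d}x,\lambda^{1/d}y)$, so it satisfies \eqref{eq:lambda} and the three theorems apply.
One example is the Bessel process considered in \cite{BCG}, whose kernel is the Fourier transform of the indicator of a ball.
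Another is the Ginibre process on $\mathbb{C}\simeq\real^2$, with kernel $\pi^{-1}\exp\big(z\bar\zeta-(|z|^2+|\zeta|^2)/2\big)$.
It does not matter that both operators have $1$ in their spectrum, nor that the second kernel is not a function of $z-\zeta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comments}
\label{sec:comments}

\subsection{Other point processes}

The authors of \cite{BCG} suggest that their three limits should be universal.
The proof above confirms this under a second order condition.

\begin{prop}
Theorems~\ref{theo:large}, \ref{theo:inter} and \ref{theo:small} hold for all simple point processes $\phi_\rho$ with $J_1=\lambda(\rho)K(0)$ and $\lambda(\rho)\to+\infty$ such that, for a constant $A$ independent of $\rho$,
\begin{equation}
\label{eq:cov}
\sup_x\int_{\real^d}\big(J_2(x,y)-J_1^2\big)_+\,dy\le A\,J_1.
\end{equation}
\end{prop}

\begin{proof}
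By the symmetry of $J_2$ and $0\le u(x)u(y)\le(u(x)^2+u(y)^2)/2$, the double integral in \eqref{eq:var} is at most $A\int u^2J_1$.
Lemma~\ref{lemme:comparison} thus holds with $2\sqrt{1+A}\,\delta$ in place of $2\delta$, and nothing else changes.
\end{proof}

Condition \eqref{eq:cov} holds with $A=0$ for Poisson processes.
For the $\alpha$-determinantal and $\alpha$-permanental processes of \cite{ShT} we have $J_2-J_1^2=\alpha|K_\rho|^2$, so it holds whenever $\alpha<0$, and for $\alpha>0$ if $\sup_x\int|K_\rho(x,y)|^2dy=O(\lambda(\rho))$.
It is also invariant under contraction, so it holds for $\lambda^{-1/d}\phi$ whenever $\phi$ is stationary and $J_2(0,\cdot)-J_1^2$ is integrable.

\subsection{Non-stationary centers}

The non-stationary model of \cite{BCG} is obtained by replacing the constant diagonal in \eqref{eq:lambda} with $K_\rho(x,x)=\lambda(\rho)k_\rho(x)$, where the functions $k_\rho$ are uniformly bounded and converge pointwise to a function $k$.
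The same proof applies.
In the bound on $\delta$, the constant $K(0)$ becomes $\sup_{\rho,x}k_\rho(x)$.
In $L_\rho(\mu)$, it becomes a factor $k_\rho(x)$ under the integral.
This bounded factor preserves all the dominations, and in the stable regime \eqref{eq:translation} gives $\int\psi(G_{\varepsilon,s})k_\rho\,dx\to\int\psi(v_ds^d\varphi)k\,dx$.

Hence Theorems~\ref{theo:large} and \ref{theo:small} hold with $k(x)$ in place of $K(0)$ in the control measures.
In Theorem~\ref{theo:inter}, the limit is the compensated Poisson integral of $g_\mu$ for the intensity $a^{d-\beta}k(x)C_\beta r^{-\beta-1}dxdr$.
To write this field as $\widetilde P\circ D_a$, one has to dilate $k$ as well, by giving $\widetilde\Pi$ the intensity $k(x/a)C_\beta r^{-\beta-1}dxdr$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
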